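\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\sD{{\mathsf D}}
\newcommand\sfc{{\mathsf c}}
\newcommand\sfs{{\mathsf s}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\eps{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The optimal H\"older exponent for hypoelliptic equations]{The optimal H\"older exponent for hypoelliptic equations with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the best H\"older exponent $\alpha_*$ for the kinetic Fokker--Planck equation with measurable coefficients of ellipticity ratio $K^2$. For $K$ bounded away from $1$, $\log(1/\alpha_*)$ is comparable to $dK$ in every dimension $d\ge1$. More generally, for Kolmogorov chains with $k\ge2$ blocks of variables, it is comparable to $dKk^2\log k$, and it is asymptotic to $\frac14(K+K^{-1}-2)\,dk^2\log k$ as $d,k\to\infty$. We also compute the first-order expansion of $\alpha_*$ at $K=1$. The H\"older estimate comes from monotone quantities which pair a solution with a solution of the constant-coefficient equation. The matching examples use the diffusion to create a drift and the transport to remember its direction.
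\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its history}

This paper is about the kinetic Fokker--Planck equation
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(A\nabla_vf),\qquad x,v\in\R^d .
\end{equation}
It is the case $k=2$, $(z_1,z_2)=(v,x)$, of the Kolmogorov chain
\begin{equation}\label{eq:main}
\partial_tf+\sum_{j=1}^{k-1}z_j\cdot\nabla_{z_{j+1}}f=\nabla_{z_1}\cdot(A\nabla_{z_1}f),\qquad z_1,\dots,z_k\in\R^d .
\end{equation}
The matrix $A(t,z)$ is symmetric and measurable, with $0<\lambda I\le A\le\Lambda I$. A weak solution is a distributional solution with $f,\nabla_{z_1}f\in L^2$.

For smooth $A$, the regularity of solutions goes back to Kolmogorov \cite{Ko} and H\"ormander \cite{Ho}. For rough $A$ and $k=1$, it is the theorem of De Giorgi \cite{DG} and Nash \cite{Na}. For rough $A$ and $k\ge2$, Pascucci and Polidoro \cite{PP} proved local boundedness, and Wang and Zhang \cite{WZ} proved H\"older continuity. Imbert and Mouhot \cite{IM} obtained the H\"older estimate for \eqref{eq:kin} from averaging lemmas, and the Harnack inequality followed in \cite{GIMV}. The exponent in \cite[Theorem~1]{IM} comes from a compactness argument. Our aim is to find how large it can be taken.

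Let $Q_r=(-r^2,0]\times B_r\times B_{r^3}\times\dots\times B_{r^{2k-1}}$. We define $\alpha_*$ as the supremum of the $\alpha\in(0,1]$ for which there is $C=C(d,k,\lambda,\Lambda,\alpha)$ such that
\begin{equation}\label{eq:holder}
\osc_{Q_r}f\le Cr^\alpha\|f\|_{L^2(Q_1)},\qquad 0<r\le\tfrac12,
\end{equation}
for every $A$ and every weak solution in $Q_1$. We use the notation
\[
K=\sqrt{\Lambda/\lambda},\qquad \kappa=K+K^{-1}-2,\qquad N=dk^2 .
\]
By scaling, $\alpha_*$ depends only on $d$, $k$ and $K$.

\begin{theorem}[Optimal H\"older exponent]\label{thm:main}
Let $K_0>1$. There are $c,C>0$, depending only on $K_0$, such that for all $d\ge1$, $k\ge2$ and $K\ge K_0$,
\[
\alpha_*=\exp\Big(-\frac{\Theta}{4}\,\kappa\,dk^2\log k\Big),
\]
where
\[
\max\Big(c,\;1-\frac Cd-\frac C{\log k}\Big)\le\Theta\le1+C\,\frac{\log\log(3k)}{\log k}.
\]
In particular, $\Theta\to1$ as $d,k\to\infty$, uniformly in $K\ge K_0$. For the kinetic equation \eqref{eq:kin}, after changing $c$ and $C$,
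\[
e^{-Cd\sqrt{\Lambda/\lambda}}\le\alpha_*\le e^{-cd\sqrt{\Lambda/\lambda}}\qquad\text{for every }d\ge1 .
\]
\end{theorem}

By Galilean invariance, the best exponent for the Euclidean distance, which is the one used in \cite{IM}, lies between $\alpha_*/(2k-1)$ and $\alpha_*$. Theorem~\ref{thm:main} therefore holds for that exponent too. Near $K=1$ we have an exact expansion.

\begin{theorem}[Small contrast]\label{thm:small}
Fix $d\ge1$ and $k\ge2$. As $K\to1$,
\[
\alpha_*=1-c_{d,k}(K-1)+O\big((K-1)^2\big),\qquad
c_{d,k}=k\,\E\Big|\big(G_1+\sqrt{k^2-1}\,G_0\big)G-e_1\Big|,
\]
where $G_0\in\R$ and $G=(G_1,\dots,G_d)\in\R^d$ are independent standard Gaussians.
\end{theorem}

Quantitative proofs of the H\"older estimate can be found in \cite{GM,DMNZ,DN}. The best dependence on ellipticity is due to Dietert, Mouhot, Niebel and Zacher \cite{DMNZ}. Their Harnack inequality, which extends that of Moser \cite{Mo}, gives $\alpha_*\ge e^{-C(d,k)K}$ with an unspecified $C(d,k)$. In the other direction, Guerra \cite{Gu} constructed solutions of elliptic equations in dimension $d\ge3$ with exponent at most $e^{-c(d)K}$ for large $K$. As functions of $z_1$ alone, they solve \eqref{eq:main}. Elliptic examples cannot see $k$, and none with exponentially small exponent exist for $d\le2$. Theorem~\ref{thm:main} improves both bounds until they match in $d$, $k$ and $K$ simultaneously. It shows that the kinetic exponent is exponentially small even for $d=1$, and that $\log(1/\alpha_*)$ grows faster than the homogeneous dimension $N$ by a factor $\log k$. We do not determine the exact constant in the exponential when $d$ or $k$ stays bounded.

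The lower bound on $\alpha_*$ combines Moser's iteration with Nash's idea of overlapping fundamental solutions. In place of Sobolev and Poincar\'e inequalities we use heat-flow monotonicity, in the spirit of \cite{BCCT,CD}. The final contraction argument is modelled on \cite{HM}. As in \cite{Gu}, our examples are double wells for the underlying diffusion, and the tilted matrix of Subsection~\ref{ss:sharp} is related to Guerra's. Here, however, the wells are created by the transport term.

\subsection{Plan of the paper}

Section~\ref{s:coord} introduces coordinates in which the transport disappears. In Section~\ref{s:lower} we prove the H\"older estimate. In Section~\ref{s:ratchet} we construct coefficients that produce a drift, and in Section~\ref{s:upper} we turn them into solutions whose oscillation decays slowly. Section~\ref{s:small} contains the proof of Theorem~\ref{thm:small} and relies only on Section~\ref{s:coord}. A localisation argument is left to the Appendix.

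\section{Moving coordinates}\label{s:coord}

After multiplying $z$ by a constant, we may assume $K^{-1}I\le A\le KI$. Diagonalising $A$ gives
\begin{equation}\label{eq:ell}
|(A-I)\xi|^2\le\kappa\,A\xi\cdot\xi,\qquad |(A+I)\xi|^2\le(\kappa+4)\,A\xi\cdot\xi .
\end{equation}
In the variables $s=-t$ and $y_j=\sum_{i\le j}\frac{(j-1)!}{(j-i)!}s^{j-i}z_i$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:y}
-\partial_sf=D\cdot(ADf),\qquad D=\sum_{j=1}^ks^{j-1}\nabla_{y_j}.
\end{equation}
Matrices of size $k\times k$ act blockwise on $(\R^d)^k$. Let $\beta_j=j-\frac12$ and $\beta=\operatorname{diag}(\beta_j)$. The class of equations \eqref{eq:y} is invariant under translations in $y$, simultaneous rotations of the blocks, and the dilations $(s,y)\mapsto(rs,r^\beta y)$. It is also invariant under shifts in $s$, combined with a unipotent linear change of $y$.

For an interval $I$, let $\Sigma_I=\big(2\int_Is^{i+j-2}\dd s\big)_{ij}$. Let $\gamma_I$ denote the centred Gaussian measure with covariance $\Sigma_I$, as well as its density, and let $\|y\|_I^2=\Sigma_I^{-1}y\cdot y$. We drop the index when $I=[0,1]$. When $A$ is the identity, solving \eqref{eq:y} across $I$ is convolution with $\gamma_I$. Moreover $\gamma_I(0)=|I|^{-N/2}\gamma(0)$.

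If covectors are identified with polynomials $P$ of degree less than $k$, then $\Sigma_I$ is the quadratic form $2\int_IP^2$. Expansion in Legendre polynomials gives $\sup_{[0,1]}P^2\le k^2\int_0^1P^2$. Hence
\begin{equation}\label{eq:nik}
\Sigma_I\le k^2|I|\,\Sigma\quad(I\subset[0,1]),\qquad \|y\|\le\min(1,k\sqrt s)\,\|y\|_{[0,s]}\quad(s\le1).
\end{equation}
The vectors $\mathbf 1=(1,\dots,1)$ and $\mathbf e=(1,0,\dots,0)$ represent evaluation at $1$ and at $0$, so the same expansion gives
\begin{equation}\label{eq:leg}
\Sigma^{-1}\mathbf 1\cdot\mathbf 1=\Sigma^{-1}\mathbf e\cdot\mathbf e=\frac{k^2}2,\qquad \Sigma^{-1}\mathbf 1\cdot\mathbf e=(-1)^{k-1}\frac k2 .
\end{equation}

We call $A$ \emph{regular} if it is smooth, with bounded derivatives of all orders, on each of finitely many time strips. A \emph{regular solution} is the bounded classical solution for $0\le s\le1$ with regular $A$ and with $f(1)\in C_b^\infty$. All its $y$-derivatives are bounded, and
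\[
f(s,y)=\int f(1,\cdot)\dd\Gamma_{s,y},
\]
where $\Gamma_{s,y}$ is the law at time $1$ of the diffusion with generator $D\cdot AD$ started from $y$ at time $s$; see \cite{SV}. It is enough to study such solutions, by the following lemma, which is proved in the Appendix.

\begin{lemma}[Reduction to regular solutions]\label{lem:red}
Let $0<\alpha\le1$. Consider the estimate
\begin{equation}\label{eq:P}
\|f(s,\cdot)-f(0,0)\|_{L^2(\gamma_{[0,s]})}\le Cs^{\alpha/2}\|f(1)\|_\infty,\qquad 0<s\le1,
\end{equation}
for all regular solutions, with $C=C(d,k,K,\alpha)$. It holds if $\alpha<\alpha_*$ and fails if $\alpha>\alpha_*$.
\end{lemma}

Finally, we use the self-similar variable $Y=s^{-\beta}y$, for which $\|Y\|=\|y\|_{[0,s]}$. The \emph{profile} of $f$ at time $s$ is $Y\mapsto f(s,s^\beta Y)$. In the time $\tau=\log s+\mathrm{const}$, the diffusion has generator
\[
\sD\cdot A\sD-\beta Y\cdot\nabla,\qquad \sD=\sum_j\nabla_{Y_j}.
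\]
All blocks are thus driven by the same process: with $B$ a Brownian motion in $\R^d$,
\begin{equation}\label{eq:sde}
\dd Y_j=-\beta_jY_j\dd\tau+\dd V,\qquad \dd V=(\sD\cdot A)\dd\tau+\sqrt{2A}\dd B .
\end{equation}

\section{The H\"older estimate}\label{s:lower}

In this section $c$ and $C$ are absolute constants, and $K\ge1$ is arbitrary.

\begin{theorem}[Lower bound on the exponent]\label{thm:lower}
For $b\ge2$, let
\[
h=\frac14\Big(\kappa+\frac{\kappa+4}{b-1}\Big)\Big(N\log(Ck\sqrt b)+5b\Big).
\]
Then $\alpha_*\ge c\,e^{-h}/\big(h+\log(bKN)\big)$.
\end{theorem}

\subsection{Monotone quantities}

Let $\psi$ solve $\partial_s\psi=D\cdot D\psi$. We assume that its initial value is a Gaussian times a $C_b^\infty$ function with positive infimum. Convolution with a Gaussian preserves this form. Let $\phi(s)=1_E*\gamma_{[s,1]}$ with $E$ compact, so that $-\partial_s\phi=D\cdot D\phi$.

\begin{lemma}[Monotonicity]\label{lem:mono}
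Let $f$ be a regular solution, with $\inf f>0$ in \textup{(a)} and \textup{(c)}. Let $p>0$, $0<\theta<1$ and $b\ge2$. The following are nondecreasing in $s$:
\begin{enumerate}
\item[(a)] $\int f^{-p}\psi^\theta\dd y$, if $p\theta\kappa\le4(1-\theta)$;
\item[(b)] $\int e^{pf}\psi^\theta\dd y$, if $\theta\kappa\le4(1-\theta)$;
\item[(c)] $\int f^{-p}\phi^b\dd y$, if $p\big(\kappa+\frac{\kappa+4}{b-1}\big)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=D\log f$ in (a) and (c), and $\xi=Df$ in (b). Put $\eta=D\log\psi$ in (a) and (b), and $\eta=D\log\phi$ in (c). After an integration by parts, the derivative of each quantity is the integral of the same integrand multiplied, respectively, by
\begin{gather*}
p(p+1)A\xi\cdot\xi-p\theta(A-I)\xi\cdot\eta+\theta(1-\theta)|\eta|^2,\\
p^2A\xi\cdot\xi+p\theta(A-I)\xi\cdot\eta+\theta(1-\theta)|\eta|^2,\\
p(p+1)A\xi\cdot\xi-pb(A+I)\xi\cdot\eta+b(b-1)|\eta|^2 .
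\end{gather*}
By \eqref{eq:ell}, these forms are nonnegative when $p\theta\kappa\le4(p+1)(1-\theta)$, when $\theta\kappa\le4(1-\theta)$, and when $pb(\kappa+4)\le4(p+1)(b-1)$, respectively. These inequalities follow from the assumptions.
\end{proof}

\subsection{Pointwise bounds}

\begin{lemma}[Iteration]\label{lem:iter}
Let $w=-\log f$ or $w=f$. Let $p_n$ increase to infinity, and assume that each pair $(p,\theta)=(p_n,1-p_n/p_{n+1})$ satisfies the condition in \textup{(a)} or \textup{(b)}, respectively. Put
\[
\omega_n=\frac{p_0}{p_n}-\frac{p_0}{p_{n+1}},\qquad \mathsf h=\sum_{n\ge0}\omega_n\log\frac1{\omega_n}.
\]
Then for $0<s_0\le1$,
\begin{equation}\label{eq:iter}
e^{p_0w(0,0)}\le\gamma(0)\,s_0^{-N/2}e^{N\mathsf h}\int\exp\Big(p_0w(s_0,y)-\frac{\omega_0^2}{2k^2s_0}\|y\|^2\Big)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\sum\omega_n=1$. Split $(0,s_0]$ into intervals $I_n=[s_{n+1},s_n]$ of length $s_0\omega_n^2/\sum_m\omega_m^2\ge s_0\omega_n^2$. For $\delta>0$ define
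\[
S_n=\delta\Sigma+\sum_{m\ge n}\frac{\Sigma_{I_m}}{\omega_m},\qquad
u_n(y)=\exp\Big(w(s_n,y)-\frac{S_n^{-1}y\cdot y}{2p_0}\Big),\qquad X_n=\|u_n\|_{L^{p_n}}.
\]
Fix $n$ and write $p=p_n$, $q=p_{n+1}$, $\theta=1-p/q$. Then $\theta/\omega_n=p/p_0$. Choose
\[
\psi(s_{n+1},y)=u_{n+1}(y)^q\exp\Big(-\frac{S_{n+1}^{-1}y\cdot y}{2\omega_n}\Big),
\]
so that $e^{pw}\psi^\theta=u_{n+1}^q$ at time $s_{n+1}$. We have $\psi(s_n)=\psi(s_{n+1})*\gamma_{I_n}$. In this convolution, bound the product of the two Gaussian factors by its supremum. Since $\Sigma_{I_n}+\omega_nS_{n+1}=\omega_nS_n$, this gives
\[
\psi(s_n,y)\le X_{n+1}^q\,\gamma_{I_n}(0)\exp\Big(-\frac{S_n^{-1}y\cdot y}{2\omega_n}\Big).
\]
Lemma~\ref{lem:mono} now yields $X_{n+1}^q\le X_{n+1}^{q\theta}\gamma_{I_n}(0)^\theta X_n^p$, that is,
\[
X_{n+1}^{p_0}\le\gamma_{I_n}(0)^{\omega_n}X_n^{p_0}.
\]
The product of the factors $\gamma_{I_n}(0)^{\omega_n}$ is at most $\gamma(0)s_0^{-N/2}e^{N\mathsf h}$. Since $S_n\ge\delta\Sigma$ and $w$ is continuous, $\liminf X_n\ge e^{w(0,0)}$. Finally, $S_0\le(\delta+k^2s_0\omega_0^{-2})\Sigma$ by \eqref{eq:nik}. Let $\delta\to0$.
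\end{proof}

\begin{lemma}[Moment bound]\label{lem:mom}
With $W=C(KN)^2$, we have $\int\|y'-y\|^2\dd\Gamma_{s,y}(y')\le W^2$ for all $0\le s<1$ and all $y$.
\end{lemma}

\begin{proof}
Since $\|\cdot\|\le\|\cdot\|_{[s,1]}$, the invariances reduce the claim to $(s,y)=(0,0)$. Let $\theta=1/(K+1)$ and $p_0=\theta^2/(4k^2)$. Apply Lemma~\ref{lem:iter} with $w=f$, $s_0=1$ and $p_n=p_0(1-\theta)^{-n}$. Then $\omega_n=\theta(1-\theta)^n$ and $\mathsf h\le\log(e/\theta)$. If $f(1,y)\le\|y\|^2$, we obtain
\[
e^{p_0f(0,0)}\le(e/\theta)^N(2p_0)^{-kd/2},
\]
so $f(0,0)\le W^2$. Let $f(1,y)$ increase to $\|y\|^2$.
\end{proof}

\begin{lemma}[Spreading of positivity]\label{lem:pos}
Let $s_0=1/(16bk^2)$ and $I=[s_0,1]$. If $E$ is closed and $\gamma_I(E)\ge\frac14$, then $\Gamma_{0,0}(E)\ge e^{-h}$.
\end{lemma}

\begin{proof}
Replace $E$ by $E\cap\{\|y\|^2\le8kd\}$. Then $\gamma(0)|E|\le e^{4kd}$, and $\gamma_I(E)\ge\frac18$ by Markov's inequality. The Cauchy--Schwarz inequality gives $\gamma_I(E)^2\le\phi(s_0,y)e^{\|y\|_I^2}$. By \eqref{eq:nik}, $\Sigma_I\ge\frac12\Sigma$. Therefore
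\[
e^{-2b\|y\|^2}\le64^b\,\phi(s_0,y)^b .
\]
Define $p_0$ by $p_0\big(\kappa+\frac{\kappa+4}{b-1}\big)=4$ and take $p_n=(n+1)p_0$. The condition in Lemma~\ref{lem:mono}(a) reduces to $p_0\kappa\le4$, so it holds. Here $\omega_n=\frac1{(n+1)(n+2)}$, so $\mathsf h\le C$ and $\omega_0^2/(2k^2s_0)=2b$.

Let $f$ be a regular solution with $\inf f>0$ and $f(1)\ge1$ on $E$. By \eqref{eq:iter} and then Lemma~\ref{lem:mono}(c),
\begin{align*}
f(0,0)^{-p_0}&\le\gamma(0)s_0^{-N/2}e^{CN}64^b\int(f^{-p_0}\phi^b)(s_0,y)\dd y\\
&\le\gamma(0)s_0^{-N/2}e^{CN}64^b|E|\le(Ck\sqrt b)^Ne^{5b}.
\end{align*}
Thus $f(0,0)\ge e^{-h}$. Let $f(1)$ decrease to $1_E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $\vartheta=\frac12e^{-h}$. We first claim that if $s\le s_0$, $\|y-y'\|\le\frac14$, and $\varphi$ is continuous with values in $[0,1]$, then
\begin{equation}\label{eq:overlap}
\Big|\int\varphi\dd\Gamma_{s,y}-\int\varphi\dd\Gamma_{s,y'}\Big|\le1-\vartheta .
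\end{equation}
By invariance, Lemma~\ref{lem:pos} applies to $\Gamma_{s,y}$ with the Gaussian $\gamma_J(\cdot-y)$, where $J=[s+(1-s)s_0,1]$. Since $\Sigma_J\ge\frac12\Sigma$, the Gaussians centred at $y$ and $y'$ differ by at most $\frac12\|y-y'\|_J\le\frac14$ on any set. One of the sets $\{\varphi\ge\frac12\}$ and $\{\varphi\le\frac12\}$ therefore has measure at least $\frac14$ for both. It then has mass at least $e^{-h}$ for both $\Gamma_{s,y}$ and $\Gamma_{s,y'}$, which proves \eqref{eq:overlap}.

Now let $a=2(1+2W)/\vartheta$, $s_*=\min\big(s_0,(16ak)^{-2}\big)$ and
\[
[f]_s=\sup_{y,y'}\frac{|f(s,y)-f(s,y')|}{a+\|y-y'\|_{[0,s]}} .
\]
Suppose $[f]_1=1$ and $s\le s_*$. The function $g(y)=\inf_{y'}\big(f(1,y')+\|y-y'\|\big)$ is $1$-Lipschitz, and $f(1)=g+a\varphi$ with $0\le\varphi\le1$. By Lemma~\ref{lem:mom},
\[
|f(s,y)-f(s,y')|\le\|y-y'\|+2W+a\Big|\int\varphi\dd\Gamma_{s,y}-\int\varphi\dd\Gamma_{s,y'}\Big| .
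\]
If $\|y-y'\|\le\frac14$, this is at most $(1-\vartheta/2)a$ by \eqref{eq:overlap}. Otherwise it is at most $8a\|y-y'\|$, which is at most $\frac12\|y-y'\|_{[0,s]}$ by \eqref{eq:nik}. Hence $[f]_s\le(1-\vartheta/2)[f]_1$ for $s\le s_*$.

Rescaling and iterating, we get $[f]_s\le2s^{\alpha/2}[f]_1$ for $s\le s_*$, with $\alpha=\vartheta/\log(1/s_*)$. Lemma~\ref{lem:mom}, rescaled to $[0,s]$, gives
\[
|f(s,y)-f(0,0)|\le[f]_s\big(a+W+\|y\|_{[0,s]}\big).
\]
So \eqref{eq:P} holds, and $\alpha_*\ge\alpha$. Since $\log(1/s_*)\le C(h+\log(bKN))$, the theorem follows. \qed

\section{Coefficients that produce a drift}\label{s:ratchet}

In this section and the next, $k\ge2$ and $K\ge K_0$, and constants depend only on $K_0$. The letter $\Pi$ stands for $(KN)^C$, where $C$ may change from line to line.

A \emph{ratchet of strength} $\sigma$ consists of a regular time-independent coefficient $A_+(Y)$, a smooth function $\Phi\ge0$ with derivatives of polynomial growth, and a vector $q\in\R^d$, such that $P=\sD\Phi-q$ satisfies
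\begin{equation}\label{eq:ratchet}
A_+P\cdot P+\sD\cdot(A_+P)-\beta Y\cdot\nabla\Phi+\tfrac12\Phi\le-\sigma .
\end{equation}
We also require $\Phi\le\Pi(1+\|Y\|^2)$ and $\sigma,|q|\in[\Pi^{-1},\Pi]$. We shall see in \eqref{eq:ito} that \eqref{eq:ratchet} forces $q\cdot V$ to increase at mean rate at least $\sigma$. Put
\[
\mu=\tr\big(\beta-\tfrac14\big)=\frac{k^2}2-\frac k4\ge\frac32 .
\]

\begin{theorem}[Existence of ratchets]\label{thm:ratchet}
There is a ratchet of strength $\sigma\ge cKN$. If $d\ge2C$, there is also one of strength $\sigma=\frac\kappa4\mu(d-C)$.
\end{theorem}

\subsection{Normal form}

Let $\Sigma'=\big(2\int_0^1s^{i+j-5/2}\dd s\big)_{ij}$. Then $\Sigma'\ge\Sigma$ and
\[
(\beta-\tfrac14)\Sigma'+\Sigma'(\beta-\tfrac14)=2\,\mathbf 1\otimes\mathbf 1 .
\]
Set $Z=\Sigma'^{-1/2}Y$, so that $|Z|\le\|Y\|$. Set also
\[
M=\mu^{-1}\Sigma'^{-1/2}(\beta-\tfrac14)\Sigma'^{1/2},\qquad e=\mu^{-1/2}\Sigma'^{-1/2}\mathbf 1 .
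\]
Then $M+M^T=2e\otimes e$ and $|e|^2=\tr M=1$. Also $|M|^2\le\tr MM^T=2-\tr M^2\le2$.

Write $\zeta=\sum_je_jZ_j\in\R^d$, $\partial=\sum_je_j\nabla_{Z_j}$, $q=\sqrt\mu\,\bar q$ and $p=\partial\Phi-\bar q$. Since $\sD=\sqrt\mu\,\partial$, inequality \eqref{eq:ratchet} becomes
\begin{equation}\label{eq:normal}
\mu\big(A_+p\cdot p+\partial\cdot(A_+p)-MZ\cdot\nabla\Phi\big)+\tfrac14\big(2\Phi-Z\cdot\nabla\Phi\big)\le-\sigma .
\end{equation}
If $\Phi=\frac\eta2|Z|^2$ and $A_+$ depends only on $\zeta$, this is an inequality on $\R^d$:
\begin{equation}\label{eq:cell}
A_+p\cdot p+\dv(A_+p)-\eta|\zeta|^2\le-\sigma/\mu,\qquad p=\eta\zeta-\bar q .
\end{equation}
The size conditions on $\Phi$, $q$ and $\sigma$ will be clear in each construction below.

\subsection{Ratchets in dimension one}

\begin{lemma}[One-dimensional ratchet]\label{lem:1d}
For $d=1$ there is a ratchet of strength $cK\mu$.
\end{lemma}

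\begin{proof}
\textbf{Bounded $K$.} Let $\delta=1-1/K$, $A_+=1+\delta\tanh\zeta$, $\bar q=\eps\delta$ and $\eta=\bar q^2$. For a small absolute $\eps$, the left side of \eqref{eq:cell} is at most
\[
\eta\big(7-\tfrac12\zeta^2-\eps^{-1}\cosh^{-2}\zeta\big)\le-\eta .
\]
This proves the lemma when $K$ is below any fixed constant. From now on $K$ is large.

\smallskip\noindent
\textbf{A second change of coordinates.} Let $S=\sum_{i\ge0}8^{-i}M^i(M^T)^i$, so that $I\le S\le\frac43I$. The matrix
\[
G=\tfrac12(MS+SM^T)=\sum_{i\ge0}8^{-i}M^ie\otimes M^ie
\]
satisfies $G\ge e\otimes e$ and $MGM^T\le8G$. Apply the map $S^{-1/2}/|S^{-1/2}e|$ to $Z$ and $e$, conjugate $M$ by it, and keep the same letters. Then $|e|=1$, and \eqref{eq:normal} keeps its form. The new matrix $G=\frac12(M+M^T)$ satisfies
\[
G\ge\tfrac34\,e\otimes e,\qquad MGM^T\le8G,\qquad\tr G=1 .
\]
Put $[Z]^2=GZ\cdot Z=MZ\cdot Z$. Since $M=2G-M^T$, we obtain
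\begin{equation}\label{eq:semi}
[Z]^2\ge\tfrac34\zeta^2,\qquad[MZ]+[M^TZ]\le C[Z],\qquad[e]\le1 .
\end{equation}
Let $\bar Z=Z-(\zeta-1)e$ and $u=\bar Z\cdot Me$. Then $\partial u=0$, $[\bar Z]^2\ge\frac34$, and
\begin{equation}\label{eq:ident}
[Z]^2-(\zeta-1)\,e\cdot MZ=\bar Z\cdot MZ=[\bar Z]^2+(\zeta-1)u .
\end{equation}
By \eqref{eq:semi}, the functions $u$, $e\cdot MZ$, $Z\cdot\nabla u$ and $MZ\cdot\nabla u$ are $O(1+[Z])$.

\smallskip\noindent
\textbf{Definition of the ratchet.} Let $A_+=a(\zeta)\in[1/K,K]$ be smooth and symmetric about $\zeta=1$, with
\[
a=K\quad\text{if }|\zeta-1|\le\tfrac32-K^{-2},\qquad a=1/K\quad\text{if }|\zeta-1|\ge\tfrac32 .
\]
Put $\vartheta=1/(Ka)\in(0,1]$. Define $w(\zeta)$ by $w'=-(1-\vartheta)(\zeta-1)$ and $w=0$ outside $J=[-\frac12,\frac52]$. On $J$ we have $0\le2w\le\frac94-(\zeta-1)^2$, and hence $w/a\le C/K$. With $\eps$ small and $\eta=\bar q=\eps K$, set
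\[
\Phi=\frac\eta2|Z|^2+\eta\,w(\zeta)-u\,\chi(\zeta),\qquad\chi(\zeta)=\eta\int_1^\zeta\frac wa .
\]
The last term is the corrector familiar from Taylor dispersion. We have $|\chi|+|\chi'|\le C\eps$ and $\frac12|Z|^2+w\ge c(1+|Z|^2)$. Thus $\Phi\ge0$ for large $K$.

\smallskip\noindent
\textbf{Verification of \eqref{eq:normal}.} We compute $ap=\eps(\zeta-1)-\eta wu$. Hence
\[
ap^2\le C\eps\eta(1+[Z]^2),\qquad\partial(ap)=\eps+\eta(1-\vartheta)(\zeta-1)u .
\]
By \eqref{eq:ident},
\[
\partial(ap)-MZ\cdot\nabla\Big(\frac\eta2|Z|^2+\eta w\Big)=\eps-\eta\mathcal D,\qquad
\mathcal D=\vartheta[Z]^2+(1-\vartheta)[\bar Z]^2 .
\]
The remaining terms involving $u\chi$ contribute $O\big(\mu\eps(1+[Z]^2)\big)$ to \eqref{eq:normal}. The function $2w-\zeta w'$ vanishes outside $J$. On $J$,
\begin{align*}
2w-\zeta w'&\le(1-\vartheta)\big(\zeta+\tfrac54\big)+\vartheta\big(\tfrac94-(\zeta-1)^2\big)\\
&\le\tfrac{15}4(1-\vartheta)+3K^{-2}\le\tfrac{10}3\mu\mathcal D+3K^{-2}.
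\end{align*}
The last step uses $\mu\ge\frac32$, that is, $k\ge2$. Altogether, the left side of \eqref{eq:normal} is at most
\[
\mu\eta\Big(-\tfrac16\mathcal D+C(\eps+K^{-1})(1+[Z]^2)\Big).
\]
Finally, $\mathcal D\ge c(1+[Z]^2)$. Indeed, $[Z]^2$ satisfies this bound where $|\zeta|\ge\frac14$, and $[\bar Z]^2$ satisfies it where $\zeta\in J$. Moreover $\vartheta\le\frac12$ where $|\zeta|<\frac14$, and $\vartheta=1$ outside $J$. We conclude by taking $\eps$ small and $K$ large.
\end{proof}

\subsection{The sharp ratchet in high dimension}\label{ss:sharp}

\begin{lemma}[Sharp ratchet]\label{lem:sharp}
For $d\ge2$, inequality \eqref{eq:cell} has a solution with $\eta=\kappa/4$ and $\sigma/\mu=\eta(d-C)$.
\end{lemma}

\begin{proof}
Put $\sfc=\frac12(K+K^{-1})$, $\sfs=\frac12(K-K^{-1})$ and $r=\frac{K+1}{K-1}\le C$. Then
\[
\eta=\frac{\sfc-1}2,\qquad r^2=\frac{\sfc+1}{\sfc-1},\qquad\sfs r=\sfc+1 .
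\]
Fix a unit vector $n$ and take $\bar q=-\eta r\sqrt d\,n$. Then $p=\eta\omega$ with $\omega=\zeta+r\sqrt d\,n$. Let $\hat\omega=\omega/|\omega|$, and let $\theta$ be the angle between $\omega$ and $n$. Define
\[
\mathbf t=-\chi(\theta)e_\theta,\qquad\chi(\theta)=\frac{2r\sin\theta\cos\theta}{r^2\sin^2\theta+\cos^2\theta}.
\]
This is a smooth tangent field on the sphere, and $|\mathbf t|\le1$. Let $\psi(|\omega|)\in[0,1]$ be a smooth cut-off that vanishes near $0$ and equals $1$ for $|\omega|\ge d^{-1/2}$. Set
\[
\sfc A_+=I+\psi\big(\sfs(\hat\omega\otimes\mathbf t+\mathbf t\otimes\hat\omega)+2\sfs^2(I-\hat\omega\otimes\hat\omega)\big).
\]
If $\psi=|\mathbf t|=1$, the block of $A_+$ on the plane of $\hat\omega$ and $\mathbf t$ has trace $2\sfc$ and determinant $1$. Its eigenvalues are thus $K^{\pm1}$, and the other eigenvalues of $A_+$ equal a diagonal entry of this block. In general $A_+$ is a convex combination of such matrices and of $I/\sfc$. Hence $K^{-1}I\le A_+\le KI$.

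We have $A_+p=\frac\eta\sfc(\omega+\sfs\psi|\omega|\mathbf t)$, so
\[
A_+p\cdot p=\frac{\eta^2|\omega|^2}{\sfc},\qquad
\dv(A_+p)=\frac\eta\sfc\Big(d-\sfs\psi\big((d-2)\chi\cot\theta+\chi'\big)\Big).
\]
Here $0\le\chi\cot\theta\le C$ and $|\chi'|\le C$. Write $|\omega|=\rho\sqrt d$. The left side of \eqref{eq:cell} then equals $-\eta d(1+\mathcal B)+O(\eta)$, where
\[
\mathcal B=\frac{\sfc+1}{2\sfc}\rho^2-2r\rho\cos\theta+\frac{r^2+\sfs\psi\chi\cot\theta}{\sfc}.
\]
Where $\psi<1$, we have $\rho\le1/d$ and so $\mathcal B\ge-C/d$. Where $\psi=1$, put $x=2\cos^2\theta/(\sfc+1)<1$. Then $\sfs\chi\cot\theta=r^2(\sfc-1)^2x/(1-x)$. Minimising over $\rho\in\R$ gives
\[
\mathcal B\ge\frac{r^2}\sfc\Big(1+\frac{(\sfc-1)^2x}{1-x}-\sfc^2x\Big)=\frac{r^2}\sfc\,\frac{(1-\sfc x)^2}{1-x}\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratchet}]
Use Lemma~\ref{lem:1d} in each of the $d$ coordinate directions, with $A_+$ diagonal and $\Phi$ the sum of the one-dimensional functions. The inequalities \eqref{eq:ratchet} add up, which gives the first claim. The second claim is Lemma~\ref{lem:sharp}.
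\end{proof}

\section{Solutions with slowly decaying oscillation}\label{s:upper}

We now run a ratchet in a half-space and its mirror image in the opposite half-space. The half-space is defined by a linear function of $Y$ that records the increments of $V$ over a time of about $2\log k$. This is the origin of the logarithm in Theorem~\ref{thm:main}.

\begin{theorem}[Upper bound on the exponent]\label{thm:upper}
If there is a ratchet of strength $\sigma$, then $\alpha_*\le\Pi e^{-\sigma L}$, where $L\ge\max(2,2\log k-C)$.
\end{theorem}

\subsection{The memory of the chain}

\begin{lemma}[Memory kernel]\label{lem:mem}
There is a function $g(u)=\sum_{j=1}^kc_je^{-\beta_ju}$ such that
\[
g(0)=1,\qquad-\tfrac12g\le g'\le0\ \text{ on }[0,\infty),\qquad L:=\int_0^\infty g\ge\max(2,2\log k-C).
\]
In particular, $0\le g(u)\le c_1e^{-u/2}$.
\end{lemma}

\begin{proof}
Let $n$ be the largest odd integer with $n\le k/2$. Then $T_n(t)=\sin(n\arcsin t)$ is an odd polynomial of degree $n$. Let $\varpi$ be the probability measure on $[0,1]$ proportional to $T_n^4t^{-2}\dd t$, and put
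\[
G(x)=\int\min(1,x/t)\dd\varpi(t),\qquad0\le x\le1 .
\]
This is a multiple of $\int_0^xT_n^4t^{-2}\dd t+x\int_x^1T_n^4t^{-3}\dd t$. It is therefore an odd polynomial of degree at most $4n-1\le2k-1$. Moreover $G(1)=1$, $G$ is nondecreasing, and $G(x)/x$ is nonincreasing. So $g(u)=G(e^{-u/2})$ has the required form and monotonicity, and
\[
L=2\int\Big(1+\log\frac1t\Big)\dd\varpi(t)\ge2 .
\]
The interval $[\frac1{2n},\frac1n]$ shows that $\int_0^1T_n^4t^{-2}\dd t\ge cn$. Hence $\varpi([t,1])\le C/(nt)$, and $\int\log(nt)\dd\varpi\le C$. This gives $L\ge2\log k-C$.
\end{proof}

\subsection{A double well}

Since $\alpha_*\le1$, we may assume in the rest of the proof that $e^{\sigma L}$ exceeds a large fixed power of $KN$. Let $n=q/|q|$. In self-similar variables, Lemma~\ref{lem:mom} and \eqref{eq:nik} say that every solution of \eqref{eq:sde} satisfies
\begin{equation}\label{eq:mom}
\E\|Y(\tau)-e^{-\tau\beta}Y(0)\|^2\le W^2,\qquad\|e^{-\tau\beta}Y\|\le\min(1,ke^{-\tau/2})\|Y\| .
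\end{equation}

\begin{lemma}[Trapping]\label{lem:trap}
There are $R\le\Pi$, $T\ge e^{\sigma L}/\Pi$, and a regular coefficient on $0\le\tau\le T$, even in $Y$, with the following property. If $Y(0)$ has law $\gamma(\cdot-m)$, where $m=(Rn,0,\dots,0)$, then $\E[n\cdot Y_1(T)]\ge1/\Pi$.
\end{lemma}

\begin{proof}
Until $R$ and $T\ge1$ are chosen, $\Pi$ does not depend on them.

\smallskip\noindent
\textbf{The ratchet alone.} Let $X$ solve \eqref{eq:sde} with coefficient $A_+$ and initial law $\gamma$. Write $\Phi_\tau=\Phi(X(\tau))$. Let $\cM$ be the martingale part of $\Phi_\tau-q\cdot V_\tau$, so that $\dd\langle\cM\rangle=2A_+P\cdot P\dd\tau$, and let $\cN=\cM-\frac12\langle\cM\rangle$. It\^o's formula and \eqref{eq:ratchet} give
\begin{equation}\label{eq:ito}
q\cdot\dd V\ge\dd\Phi+\big(\sigma+\tfrac12\Phi\big)\dd\tau-\dd\cN .
\end{equation}
Take expectations, and use $\dd V=\dd X_1+\frac12X_1\dd\tau$ and \eqref{eq:mom}. We get $\E\langle\cM\rangle_T\le\Pi T$. If we first multiply \eqref{eq:ito} by $e^{-(T-\tau)/2}$, we get instead
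\begin{equation}\label{eq:signal}
\E[q\cdot X_1(T)]\ge2\sigma-e^{-T/2}(2\sigma+\E\Phi_0).
\end{equation}

Let $U_\tau=\cN_\tau-\min_{[0,\tau]}\cN$ and $H=\sigma L-1$. The function $e^x-1-x$ has zero derivative at $0$, so It\^o's formula shows that $e^U-1-U-\frac12\langle\cM\rangle$ is a local martingale. Stopping it when $U$ reaches $H$ gives
\[
\mathbb P\Big(\max_{[0,T]}U\ge H\Big)\le\Pi Te^{-H}.
\]
Outside this event, $\int_0^\tau g(\tau-u)\dd\cN_u\le H$ for all $\tau\le T$. Indeed, $g$ decreases from $1$ to $0$, so this integral is an average of increments $\cN_\tau-\cN_u$. Also, since $g'+\frac12g\ge0$ and $\Phi\ge0$, integration by parts gives
\[
\int_0^\tau g(\tau-u)\big(\dd\Phi_u+\tfrac12\Phi_u\dd u\big)\ge-g(\tau)\Phi_0 .
\]

Now put $\ell(Y)=q\cdot\sum_jc_jY_j$. By \eqref{eq:sde},
\[
\ell(X(\tau))=\ell\big(e^{-\tau\beta}X(0)\big)+\int_0^\tau g(\tau-u)\,q\cdot\dd V_u .
\]
By the definition of $\Sigma$, the first term is bounded by $|q|\big(2\int_\tau^\infty g^2\big)^{1/2}\|X(0)\|$. We use \eqref{eq:ito} for the second term, together with $g(u)\le c_1e^{-u/2}$. Outside the same event, we find
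\[
\ell(X(\tau))\ge\sigma L-H-c_1e^{-\tau/2}\big(2\sigma+\Phi_0+2|q|\,\|X(0)\|\big).
\]
On the other hand, $\ell(e^{-\tau/2}m)=c_1e^{-\tau/2}R|q|$. By Markov's inequality, the process $\tilde Y(\tau)=X(\tau)+e^{-\tau/2}m$ therefore stays in $\{\ell\ge1\}$ up to time $T$, except on an event of probability at most $\Pi(R^{-1}+Te^{-H})$.

\smallskip\noindent
\textbf{Gluing.} Choose a smooth $\chi:\R\to[0,1]$ with $\chi(x)+\chi(-x)=1$ and $\chi=1$ on $[\frac12,\infty)$. Set
\[
A(\tau,Y)=\chi(\ell(Y))\,A_+(Y-e^{-\tau/2}m)+\chi(-\ell(Y))\,A_+(-Y-e^{-\tau/2}m).
\]
Let $Y$ solve \eqref{eq:sde} with this coefficient, the same Brownian motion, and $Y(0)=\tilde Y(0)$. By pathwise uniqueness, $Y=\tilde Y$ outside the exceptional event. Suppose that $R|q|\ge2\sigma+\E\Phi_0$ and $e^{-T/2}\|m\|\le1$. Then \eqref{eq:signal}, \eqref{eq:mom} and the Cauchy--Schwarz inequality give
\[
\E[q\cdot Y_1(T)]\ge2\sigma-\Pi(R^{-1}+Te^{-H})^{1/2}.
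\]
Take $R$ to be a large power of $KN$ and $T=e^H/R$. The right side is then at least $\sigma$. Both suppositions hold, because $\|m\|\le kR$ by \eqref{eq:leg} and $e^{\sigma L}$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

The constant in \eqref{eq:P} is not controlled, so we must repeat the trap indefinitely. We say that $F\in C_b^\infty$ is \emph{$\delta$-linear with slope} $\xi\in\R^d\setminus\{0\}$ if, for some constant $F_0$,
\[
|F(Y)-F_0-\xi\cdot Y_1|\le\delta|\xi|(1+\|Y\|^2)\qquad\text{for all }Y .
\]
We claim that the following holds for suitable $\delta=1/\Pi$ and $T'>0$. If $f(1)$ is $\delta$-linear with slope $\xi$, then for some regular coefficient and after a translation in $y$, the profile at time $e^{-T-T'}$ is $\delta$-linear with a slope of length at least $|\xi|/\Pi$.

To prove the claim, normalise so that $F_0=0$ and $\xi=n$. Use the coefficient of Lemma~\ref{lem:trap} on $[e^{-T},1]$, and let $F$ be the profile at time $e^{-T}$. Then $|F|\le\Pi(1+\|Y\|^2)$ by \eqref{eq:mom}. Since the coefficient is even, for $\delta$ small enough we have
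\[
F*\gamma(m)-F*\gamma(-m)\ge1/\Pi .
\]
For $s<e^{-T}$, let the coefficient be the identity. The profile at time $e^{-T-T'}$ is $G(e^{-T'\beta}Y)$, where $G=F*\gamma_{[e^{-T'},1]}$. For $e^{T'}\ge2k^2$, differentiating the Gaussian gives
\[
|\partial_{y'}^iG(y)|\le\Pi(1+\|y\|^2)\|y'\|^i,\qquad i=0,1,2,
\]
where $\partial_{y'}$ is the derivative in the direction $y'$.

Since $F*\gamma=G*\gamma_{[0,e^{-T'}]}$, these bounds and \eqref{eq:nik} show that $G(m)-G(-m)\ge1/\Pi$ once $e^{T'}$ is a large power of $KN$. By the mean value theorem, there is $y_0\in[-m,m]$ with $|\nabla_{y_1}G(y_0)|\ge1/\Pi$. The same bounds give, for all $y$,
\[
|G(y_0+y)-G(y_0)-\nabla G(y_0)\cdot y|\le\Pi\|y\|^2 .
\]
Take $y=e^{-T'\beta}Y$. Then
\[
\|y\|\le ke^{-T'/2}\|Y\|,\qquad\|y-(y_1,0,\dots,0)\|\le2k^3e^{-3T'/2}\|Y\| .
\]
The second bound follows by duality from Markov's polynomial inequality $|P(s)-P(0)|\le2k^2s\sup_{[0,1]}|P|$. Therefore
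\[
G(y_0+e^{-T'\beta}Y)=G(y_0)+e^{-T'/2}\nabla_{y_1}G(y_0)\cdot Y_1+O\big(\Pi e^{-T'}(1+\|Y\|^2)\big).
\]
Taking $e^{T'}$ to be a large enough power of $KN$ proves the claim.

Start from $f(1,y)=\rho\tanh(n\cdot y_1/\rho)$, which is $\delta$-linear with slope $n$ when $\rho$ is large. Apply the claim $j$ times, rescaling after each step. After a translation, we obtain a regular solution bounded by $\rho$ whose profile at time $e^{-j(T+T')}$ is $\delta$-linear with slope of length at least $\Pi^{-j}$. For small $\delta$, its standard deviation under $\gamma$ is at least $\Pi^{-j}$. If $\alpha<\alpha_*$, Lemma~\ref{lem:red} then shows that $\Pi^{-j}e^{j\alpha T/2}$ is bounded in $j$. Hence $\alpha_*\le2\log\Pi/T\le\Pi e^{-\sigma L}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For $K\ge K_0$, $\kappa$ is comparable to $K$. Take $b=2+\log k$ in Theorem~\ref{thm:lower}. Then
\[
h\le\frac\kappa4N\log k\Big(1+C\,\frac{\log\log(3k)}{\log k}\Big),\qquad\log\frac1{\alpha_*}\le h+C\log(KN).
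\]
Since $\log(KN)\le C\kappa N$, this is the upper bound on $\Theta$.

Theorem~\ref{thm:upper} gives $\log(1/\alpha_*)\ge\sigma L-C\log(KN)$. The second ratchet of Theorem~\ref{thm:ratchet} has strength $\sigma=\frac\kappa8N(1-\frac1{2k})(1-\frac Cd)$, which yields $\Theta\ge1-C/d-C/\log k$. For bounded $d$ this inequality is trivial.

The first ratchet yields $\Theta\ge c$ once $KN$ exceeds a constant. In the remaining cases, $K$ is bounded and $(d,k)$ takes finitely many values. There $\Theta\ge c$ as well, because $\alpha_*$ is nonincreasing in $K$ and is less than $1$ for $K>1$ by Theorem~\ref{thm:small}. \qed

\section{The exponent at small contrast}\label{s:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Constants now depend on $d$ and $k$. Let $\delta=K-1$ be small and put $B=A-I$, so that $|B|\le\delta$. With $\tau=-\log s$, the function $F(\tau,Y)=s^{-1/2}f(s,s^\beta Y)$ solves
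\[
\partial_\tau F=\mathcal LF+\sD\cdot(B\sD F),\qquad\mathcal L=\sD\cdot\sD-\beta Y\cdot\nabla+\tfrac12 .
\]
Write $\|\cdot\|_2$ for the norm of $L^2(\gamma)$, and decompose
\[
F=\int F\dd\gamma+\xi\cdot Y_1+R,\qquad\xi=\int\nabla_{Y_1}F\dd\gamma .
\]
The semigroup $e^{\tau\mathcal L}$ preserves each Wiener chaos and maps $Y_j$ to $e^{-(j-1)\tau}Y_j$. By \eqref{eq:nik}, its norm on the chaos of order $i$ is at most $e^{\tau/2}(ke^{-\tau/2})^i$. We can thus fix $\tau_0$ such that $e^{\tau_0\mathcal L}$ preserves $\xi$ and at least halves $\|R\|_2$.

\smallskip\noindent
\textbf{One time step.} Subtracting a constant from $f$, assume that $F(0)=\xi\cdot Y_1+R$. Let $U=F-e^{\tau\mathcal L}F(0)$. Integration by parts and \eqref{eq:leg} give
\[
\int U\mathcal LU\dd\gamma=\tfrac12\|U\|_2^2-\|\sD U\|_2^2,\qquad
\|\sD U+U\sD\log\gamma\|_2^2=\|\sD U\|_2^2+\tfrac N2\|U\|_2^2 .
\]
Testing the equations for $e^{\tau\mathcal L}F(0)$ and $U$ against these functions, we get for small $\delta$
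\begin{equation}\label{eq:energy}
\sup_{[0,\tau_0]}\|U\|_2^2+\int_0^{\tau_0}\|\sD U\|_2^2\dd\tau\le C\delta^2\big(|\xi|+\|R\|_2\big)^2 .
\end{equation}
For a unit vector $n$, let $\Psi_n=\sD(n\cdot\nabla_{Y_1}\gamma)$. Then
\[
\frac{\mathrm d}{\mathrm d\tau}\int n\cdot\nabla_{Y_1}F\dd\gamma=\int B\sD F\cdot\Psi_n\dd Y,\qquad
\sD F=\xi+\sD e^{\tau\mathcal L}R+\sD U .
\]
So the components $\xi'$ and $R'$ of $F(\tau_0)$ satisfy
\begin{equation}\label{eq:step}
\begin{aligned}
n\cdot\xi'&=n\cdot\xi+\int_0^{\tau_0}\!\!\int B\xi\cdot\Psi_n\dd Y\dd\tau+O\big(\delta\|R\|_2+\delta^2|\xi|\big),\\
\|R'\|_2&\le\tfrac23\|R\|_2+C\delta|\xi| .
\end{aligned}
\end{equation}
By \eqref{eq:leg}, the Gaussian vectors $\sD\log\gamma$ and $\nabla_{Y_1}\log\gamma$ have variance $k^2/2$ and correlation $\pm1/k$ in each coordinate. It follows that $\int|\Psi_n|\dd Y=c_{d,k}/2$.

\smallskip\noindent
\textbf{Lower bound on $\alpha_*$.} Let $C_1$ be large. By \eqref{eq:step}, each step multiplies $|\xi|+C_1\delta\|R\|_2$ by at most $1+\frac12\tau_0c_{d,k}\delta+C\delta^2$. Hence the standard deviation of $f(s)$ under $\gamma_{[0,s]}$ is $O(s^{\alpha/2}\|f(1)\|_\infty)$, with $\alpha=1-c_{d,k}\delta-C\delta^2$. By \eqref{eq:energy}, the variation of its mean during one step obeys the same bound. This mean tends to $f(0,0)$, so \eqref{eq:P} holds and $\alpha_*\ge\alpha$.

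\smallskip\noindent
\textbf{Upper bound on $\alpha_*$.} For large $C_1$, the cone $\|R\|_2\le C_1\delta|\xi|$ is preserved by \eqref{eq:step}. Start in this cone, with $f(1)\in C_b^\infty$ and $\xi\ne0$. At each step put $n=\xi/|\xi|$. Take $(1-1/K)$ times a symmetric orthogonal matrix that maps $n$ to $\Psi_n/|\Psi_n|$, and let $B$ be a fine mollification of this field. By \eqref{eq:step},
\[
|\xi'|\ge\big(1+\tfrac12\tau_0c_{d,k}\delta-C\delta^2\big)|\xi| .
\]
On the other hand, \eqref{eq:P} implies $|\xi(\tau)|=O(e^{(1-\alpha)\tau/2})$. Letting the number of steps tend to infinity gives $\alpha_*\le1-c_{d,k}\delta+C\delta^2$.
\end{proof}

\appendix

\section{From regular solutions to local weak solutions}

We use the local bound of \cite{PP}: for $0<r<r'\le1$, solutions of \eqref{eq:main} in $Q_{r'}$ satisfy
\begin{equation}\label{eq:pp}
\sup_{Q_r}|f|\le C(d,k,K,r,r')\,\|f\|_{L^2(Q_{r'})} .
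\end{equation}
We need it only for Lipschitz solutions.

\begin{proof}[Proof of Lemma~\ref{lem:red}]
The point with coordinates $(s,y)$ lies in $Q_r$ for $r=C\sqrt s\,(1+\|y\|_{[0,s]})$. Hence \eqref{eq:holder} implies \eqref{eq:P}. Conversely, assume \eqref{eq:P}. We prove \eqref{eq:holder} for every smaller exponent, and it suffices to treat small $r$.

\smallskip\noindent
\textbf{Regular solutions.} Let $f$ be regular with $|f|\le1$. Extend it to $s<0$, using the identity as coefficient, and apply \eqref{eq:P} with the origin moved to $(s,y)=(-r^2,0)$. The corresponding Gaussian densities are at least $cr^{-N}$ on $Q_{2r}$. So the mean square of $f-f(-r^2,0)$ on $Q_{2r}$ is at most $Cr^{2\alpha}$. By \eqref{eq:pp} and scaling, $\osc_{Q_r}f\le Cr^\alpha$.

\smallskip\noindent
\textbf{Smooth local solutions.} Let $A$ be regular, and let $f$ be a smooth solution in $Q_{2/3}$ with $L^2$ norm at most $1$. Then $|f|\le C$ on $Q_{3/5}$. Fix $\delta\in(0,1)$ and put $\rho=r^\delta$. Let $f_1$ be the regular solution started at $s=\rho^2$ from a cut-off of $f$ that agrees with $f$ on the section of $Q_{1/2}$.

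Extended by zero to $s>\rho^2$, the difference $f-f_1$ is a bounded solution in $Q_{1/2}$. Its support has measure $O(\rho^2)$, so each use of \eqref{eq:pp} gains a factor $C\rho$. After $n$ uses on nested cylinders, $|f-f_1|\le C_n\rho^n$ on $Q_{1/4}$. With $n\ge1/\delta$,
\[
\osc_{Q_r}f\le C(r/\rho)^\alpha+C_n\rho^n\le C_\delta\,r^{\alpha(1-\delta)} .
\]

\smallskip\noindent
\textbf{Weak solutions.} Let $f$ be a weak solution in $Q_1$. Multiply it by a cut-off that equals $1$ on $Q_{3/4}$ and vanishes near the initial and lateral boundary. The product $g$ satisfies
\[
-\partial_sg=D\cdot(ADg+H_1)+H_0,
\]
where $H_0,H_1\in L^2$ vanish on $Q_{3/4}$. Take smooth regular $A_n\to A$ almost everywhere, and $H_i^n\in C_c^\infty$ vanishing on $Q_{2/3}$ with $H_i^n\to H_i$ in $L^2$. Let $g_n$ be the classical solution with these data and $g_n(1)=0$.

The difference $g_n-g$ solves the equation with coefficient $A_n$ and with sources $(A_n-A)Dg+H_1^n-H_1$ and $H_0^n-H_0$, which tend to $0$ in $L^2$. The energy estimate applies to it, because mollification in $y$ commutes with $\partial_s$ and $D$. Hence $g_n\to g$ in $L^2$, and the estimate of the previous step passes to the limit.
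\end{proof}

\end{document}
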